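\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{The $B_c$ decay rate from hadronic thresholds and sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The charm contribution to the $B_c$ decay rate is bounded from both sides, without a local operator product expansion and without a charm-quark mass. Lattice form factors fix the lowest final states, and sum rules limit all the others. At leading order in NRQCD the inclusive semileptonic charm rate lies between $0.090$ and $0.114\,\text{ps}^{-1}$, each limit being uncertain by about $0.02\,\text{ps}^{-1}$. The method based on differences of $B$, $D$ and $B_c$ rates requires $0.19\,\text{ps}^{-1}$, so it fails already in this channel. Treating non-leptonic charm decays at large $N_c$, we find $\Gamma_{B_c}=(1.70\pm0.31)\,\text{ps}^{-1}$, in agreement with experiment.
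\end{abstract}

\section{Introduction}

\noindent
The $B_c$ meson decays through its $\bar b$ quark, through its $c$ quark, or by annihilation. Its total rate is usually computed with an operator product expansion (OPE) in Non-Relativistic QCD (NRQCD) \cite{Bigi,BB,Chang,AG1}. The result is used to constrain New Physics in $b\to c\tau\nu$ by comparison with the measured value \cite{AG1}
\begin{equation}\label{eq:exp}
\Gamma_{B_c}^\text{exp}=1.961(35)\,\text{ps}^{-1}\,.
\end{equation}

\noindent
Aebischer and Grinstein found central values from $1.51$ to $2.40\,\text{ps}^{-1}$, depending on the quark-mass scheme \cite{AG1,AGproc}. To cancel the free-quark rates they then considered $\Gamma(B)+\Gamma(D)-\Gamma(B_c)$. This difference method gave $\Gamma_{B_c}=(3.03\pm0.51)\,\text{ps}^{-1}$, and the origin of the excess was left open \cite{AGproc,AG2}. The most complete OPE analysis, by Dulibi\'c, Meli\'c and Ni\v{s}and\v{z}i\'c \cite{DMN}, adds NNLO corrections and studies the Darwin term. All these calculations expand around the decay of a free charm quark, although at most $M_{B_c}-M_{B_s}=0.908$ GeV is released in the $c\to s$ transition.

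\noindent
The alternative is to add up exclusive channels. This has been done in quark models and with QCD sum rules \cite{LM,Kiselev,Anisimov}, where the suppression of charm decay by binding was also noted. The $B_c\to B_{s,d}$ form factors are now known from lattice QCD \cite{HPQCD}. Colangelo, De Fazio and Loparco \cite{CDL} combined them with spin symmetry \cite{JLMS} to obtain the semileptonic rates into $B^{(*)}_{s,d}$. An exclusive sum, however, gives only a lower limit on the inclusive rate.

\noindent
In the following we supply the upper limit. We use positivity of sum rules, an idea that goes back to Adler and Bjorken \cite{Adler,Bj} and has been used to bound heavy-quark form factors \cite{BSUV,BR}. To our knowledge the resulting bounds on inclusive charm decay in the $B_c$, eqs.~\eqref{eq:bound} and \eqref{eq:NLbound}, are new. We state the results first, then derive the semileptonic bound and extend it to the total rate.

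\section{Results}

\noindent
Let $\Gamma_c^e$ be the rate of $B_c\to Xe^+\nu$, summed over all hadronic states $X$ that contain the $\bar b$ quark. We find, in $\text{ps}^{-1}$,
\begin{equation}\label{eq:SL}
0.090\pm0.016|^\text{spin}\pm0.003|^\text{lat}\;\le\;\Gamma_c^e\;\le\;0.114\pm0.016|^\text{spin}\pm0.014|^{Z}\pm0.003|^\text{lat}\,.
\end{equation}
The labels refer to spin-symmetry breaking, to the lattice form factors and to corrections to the sum rule. The central limits correspond to a branching fraction between $4.6\%$ and $5.8\%$. No expansion in $1/N_c$ is used here.

\noindent
The corresponding OPE values can be inferred from Ref.~\cite{AG2}. In the meson (Upsilon) scheme the free-quark semileptonic rate is $0.166\,(0.268)\,\text{ps}^{-1}$, and the power corrections in the $D$ meson are $-0.045\,(-0.072)\,\text{ps}^{-1}$. The $B_c$ correction retained there is the channel-independent kinetic term. Assigning all of it to charm, it is a fraction $0.100/1.168\,(0.205/1.967)$ of the free rate, or $-0.014\,(-0.028)\,\text{ps}^{-1}$. The measured $D^0$ semileptonic rate is $0.158\,\text{ps}^{-1}$. Hence
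\begin{equation}\label{eq:OPE}
\begin{aligned}
\Gamma_c^e|_\text{OPE}&=0.15\;(0.24)\,\text{ps}^{-1}\,,\\
\Gamma_c^e|_\text{difference}&=0.19\;(0.20)\,\text{ps}^{-1}\,.
\end{aligned}
\end{equation}

\noindent
All four values exceed the upper limit in eq.~\eqref{eq:SL}. The difference method does so by at least $3.5$ times the uncertainty of that limit, and the direct OPE by $1.8\,(6)$ times. The NNLO corrections to the semileptonic free-quark rate quoted in \cite{AG2} are positive and do not reduce the excess. Eq.~\eqref{eq:SL} also constrains higher-order calculations such as \cite{DMN}, with which we make no numerical comparison.

\noindent
With non-leptonic charm decays treated at large $N_c$, the total rate is
\begin{equation}\label{eq:tot}
\Gamma_{B_c}=(1.70\pm0.24|^{N_c}\pm0.15|^\text{spin}\pm0.08|^\text{exc}\pm0.08|^{b}\pm0.03|^\text{lat})\,\text{ps}^{-1}\,.
\end{equation}
Here ``exc'' spans the interval allowed for excited final states, and $b$ labels the $\bar b$-decay and annihilation terms. The uncertainties add in quadrature to $0.31\,\text{ps}^{-1}$, so eq.~\eqref{eq:tot} agrees with eq.~\eqref{eq:exp} within one standard deviation. This uncertainty is no smaller than the one quoted in \cite{AGproc} for the meson scheme alone. The gain in the total rate is that the spread of $0.9\,\text{ps}^{-1}$ between mass schemes is absent.

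\section{Bound on the semileptonic charm decay rate}\label{sec:SL}

\noindent
We work in the rest frame of the $B_c$, of mass $M$, and neglect electromagnetic and isospin-breaking effects. We write $J^\mu=\bar s\gamma^\mu(1-\gamma_5)c$; the $c\to d$ transition is treated identically. A final state $X$ has momentum $k$ along the $z$ axis and energy $E_X$. We define
\begin{equation}
a_X^\mu=\frac{\langle X|J^\mu(0)|B_c\rangle}{2\sqrt{ME_X}}\,,\qquad q_0=M-E_X\,,\qquad q^2=q_0^2-k^2\,.
\end{equation}
The lepton phase-space integral gives $(q_\mu q_\nu-q^2g_{\mu\nu})/3\pi$, and therefore
\begin{equation}\label{eq:rate}
\begin{aligned}
\Gamma_{c\to s}^e&=\frac{G_F^2|V_{cs}|^2}{12\pi^3}\int dk\,k^2\sum_X T_X\,\theta(q_0-k)\,,\\
T_X&=|k\,a_X^0+q_0\,a_X^z|^2+q^2\left(|a_X^x|^2+|a_X^y|^2\right).
\end{aligned}
\end{equation}
Every term is non-negative, so any subset of states gives a lower limit.

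\paragraph{Sum rule.}
Completeness gives, for each fixed $\mu$,
\begin{equation}\label{eq:S}
S^\mu(k)\equiv\sum_X|a_X^\mu|^2=\frac1{2M}\int d^3x\,e^{-i\vec k\cdot\vec x}\,\langle B_c|J^{\mu\dagger}(\vec x)J^\mu(0)|B_c\rangle\,.
\end{equation}
At leading order in NRQCD, $J^\mu=\sqrt2\,s_L^\dagger\bar\sigma^\mu\psi$. Here $\psi$ annihilates the charm quark, $s_L$ is the fully relativistic left-handed strange field, and $\bar\sigma^\mu=(1,-\vec\sigma)$. At the same order the $B_c$ is, in Coulomb gauge, a colour-singlet $\bar bc$ pair with the light fields in their vacuum state \cite{BBL}. The matrix element in eq.~\eqref{eq:S} then factorizes into
\begin{equation}
\begin{aligned}
\frac{\langle B_c|\psi^{a\dagger}_i(\vec x)\psi^a_j(0)|B_c\rangle}{2M}&=\frac{\delta_{ij}}2\int\!\frac{d^3p}{(2\pi)^3}\,n(p)\,e^{-i\vec p\cdot\vec x}\,,\\
\langle0|s^a_{Li}(\vec x)s^{b\dagger}_{Lj}(0)|0\rangle&=\delta^{ab}\int\!\frac{d^3\ell}{(2\pi)^3}\,P_{ij}(\vec\ell)\,e^{i\vec\ell\cdot\vec x}\,,
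\end{aligned}
\end{equation}
where $a,b$ are colour indices, $i,j$ are spin indices and $\int d^3p\,n(p)/(2\pi)^3=1$. Since $(\bar\sigma^\mu)^2=1$ for each $\mu$,
\begin{equation}
S^\mu(k)=\int\frac{d^3p}{(2\pi)^3}\,n(p)\,\text{tr}\,P(\vec p+\vec k)\,.
\end{equation}
By the canonical anticommutator, the spin traces of $\langle s_Ls_L^\dagger\rangle$ and $\langle s_L^\dagger s_L\rangle$ add up to $2$ in momentum space. They depend only on $|\vec\ell\,|$ and are exchanged by $CP$, so they are equal. Thus $\text{tr}\,P=1$ and
\begin{equation}\label{eq:closure}
S^\mu(k)=1\qquad\text{for every }\mu\text{ and }k\,.
\end{equation}
This holds for any wave function and any strange-quark mass, and in the presence of chiral symmetry breaking. We need only the weaker statement that the states lighter than the $B_c$ contribute at most $Z$ to each $S^\mu$. At leading order $Z=1$, and we keep $Z$ explicit to track corrections.

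\paragraph{Ground states.}
Spin symmetry \cite{JLMS} fixes the amplitudes of the lowest doublet in terms of two real functions of $k$:
\begin{equation}\label{eq:doublet}
a^\mu=\tfrac12\,\text{tr}\left[H\,(\alpha+\beta\sigma^z)\,\sigma^\mu\right],\qquad \sigma^\mu=(1,\vec\sigma)\,,
\end{equation}
with $H=1$ for the pseudoscalar $P$ and $H=\vec\sigma\cdot\vec\epsilon^{\,*}$ for the vector $V$. Summing over polarizations,
\begin{equation}\label{eq:T}
T_P=(k\alpha+q_0\beta)^2\,,\qquad T_V=(k\beta+q_0\alpha)^2+2q^2w\,,\qquad w\equiv\alpha^2+\beta^2\,.
\end{equation}
Eq.~\eqref{eq:doublet} also shows that the doublet contributes $w$ to each of the four $S^\mu$. The two functions follow from the usual $B_c\to P$ form factors:
\begin{equation}\label{eq:ab}
q_0\alpha+k\beta=\frac{(M^2-M_P^2)f_0}{2\sqrt{ME_P}}\,,\qquad k\alpha+q_0\beta=\frac{Mk\,f_+}{\sqrt{ME_P}}\,.
\end{equation}

\paragraph{All other states.}
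Let every other state have mass at least $M_*$, and define
\begin{equation}
\omega(k)=M-\sqrt{M_*^2+k^2}\,,\qquad \kappa=\frac{M^2-M_*^2}{2M}\,.
\end{equation}
These states contribute to eq.~\eqref{eq:rate} only for $k\le q_0\le\omega(k)$, which requires $k\le\kappa$. The Cauchy--Schwarz inequality gives
\begin{equation}
T_X\le(q_0+k)\left(k|a_X^0|^2+q_0|a_X^z|^2\right)+(q_0^2-k^2)\left(|a_X^x|^2+|a_X^y|^2\right).
\end{equation}
All coefficients are non-negative and increase with $q_0$, so we may replace $q_0$ by $\omega$. The sum over these states of each $|a_X^\mu|^2$ is at most $Z-w$. The four coefficients add up to $(\omega+k)^2+2(\omega^2-k^2)=(\omega+k)(3\omega-k)$. The rate into all states above the doublet therefore obeys
\begin{equation}\label{eq:bound}
\boxed{\;0\le\Gamma^e_\text{exc}\le\frac{G_F^2|V_{cs}|^2}{12\pi^3}\int_0^\kappa dk\,k^2\,(\omega+k)(3\omega-k)\,\bigl[Z-w(k)\bigr]\;}
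\end{equation}
Multi-hadron states are included, and no form of quark-hadron duality has been assumed.

\noindent
As a check, a free quark of mass $m_c$ decaying to a massless one has $\omega=m_c-k$, $\kappa=m_c/2$, $Z=1$ and $w=0$. The right-hand side then equals the exact tree-level rate $G_F^2|V_{cs}|^2m_c^5/192\pi^3$.

\paragraph{Evaluation.}
We use $|V_{cs}|^2=|V_{ud}|^2=0.95$, $|V_{cd}|^2=|V_{us}|^2=0.05$ and $G_F^2/12\pi^3=0.5555\,\text{ps}^{-1}\text{GeV}^{-5}$. The masses of $B_c$, $B_s$, $B_s^*$, $B$ and $B^*$ are $6.2745$, $5.3669$, $5.4154$, $5.2797$ and $5.3247$ GeV. The lattice form factors \cite{HPQCD} are
\begin{equation}
\bigl(f_{+,0}(0),\,f_0(q^2_\text{max}),\,f_+(q^2_\text{max})\bigr)=
\begin{cases}(0.621,\;0.817,\;0.911)&B_c\to B_s\,,\\(0.555,\;0.756,\;0.910)&B_c\to B\,,\end{cases}
\end{equation}
with uncertainties of $1$--$3\%$. Interpolating $1/f_{+,0}$ linearly in $q^2$ and solving eq.~\eqref{eq:ab} gives Tab.~\ref{tab:ab}. The vector modes use the same $\alpha(k)$ and $\beta(k)$ with physical kinematics. The integrands are smooth, and Simpson's rule with four intervals is adequate.

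\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$k$ [GeV] & 0 & 0.2 & 0.4 & 0.6 & 0.8\\
\hline\hline
$\alpha$, $c\to s$ & 0.819 & 0.800 & 0.748 & 0.675 & 0.594\\
$\beta$, $c\to s$ & 0 & 0.035 & 0.063 & 0.081 & 0.089\\
\hline
$\alpha$, $c\to d$ & 0.759 & 0.739 & 0.687 & 0.615 & 0.537\\
$\beta$, $c\to d$ & 0 & 0.045 & 0.080 & 0.100 & 0.107\\
\hline
\end{tabular}
\caption{\small Ground-state amplitudes from eq.~\eqref{eq:ab}.}
\label{tab:ab}
\end{table}

\noindent
For $B_s$, $B_s^*$, $B$ and $B^*$ the integrals $\int dk\,k^2T$ are $0.0466$, $0.1137$, $0.061$ and $0.149\,\text{GeV}^5$, so that
\begin{equation}\label{eq:ground}
\Gamma^e_\text{ground}=(0.0246+0.0600+0.0017+0.0041)\,\text{ps}^{-1}=0.090\,\text{ps}^{-1}\,.
\end{equation}
Each term reproduces the result of \cite{CDL}, rescaled to our CKM values, within $4\%$.

\noindent
For $c\to d$ we take the $B\pi$ threshold, $M_*=5.415$ GeV. For $c\to s$ we take $M_*=5.70$ GeV, the mass of the lightest positive-parity $B_s$ state according to lattice QCD \cite{Lang}. The integrals in eq.~\eqref{eq:bound} are $(0.0666\,Z-0.0369)\,\text{GeV}^5$ for $c\to s$ and $(0.451\,Z-0.175)\,\text{GeV}^5$ for $c\to d$. Thus
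\begin{equation}\label{eq:Z}
\Gamma^e_\text{exc}\le(0.0477\,Z-0.0243)\,\text{ps}^{-1}\,.
\end{equation}
Eqs.~\eqref{eq:ground} and \eqref{eq:Z} with $Z=1$ give the central limits in eq.~\eqref{eq:SL}. Apart from the lattice errors there are three sources of uncertainty. The sizes assigned to the first two are estimates, not bounds.

\begin{enumerate}
\item We allow $25\%$ for spin-symmetry breaking in the vector modes. Two known corrections lower these rates and would strengthen the upper limit: the relative matching factor $1-2\alpha_s/3\pi$ of the spatial current \cite{EH}, and the relativistic effects found in the quark model of \cite{EFG}.
\item Eq.~\eqref{eq:closure} receives corrections in $\alpha_s$ and in the charm velocity, for which we vary $Z$ by $30\%$. Reaching $0.19\,\text{ps}^{-1}$ would need $Z\ge2.6$, even with all the excited strength placed at threshold.
\item We have neglected the OZI-suppressed $B_s^{(*)}\pi\pi$ states below $5.70$ GeV. Lowering $M_*$ to the absolute threshold, $5.637$ GeV, raises the upper limit only from $0.114$ to $0.125\,\text{ps}^{-1}$.
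\end{enumerate}

\paragraph{Consequence for the difference method.}
The free-quark spectrum is proportional to $k^2(3m_c-4k)$. The fraction of it with $q_0>\Delta$ is $16y^3(1-y)$, where $y=1-\Delta/m_c$. For $m_c=1.4$ GeV, the kinematically forbidden fraction is below $0.1\%$ in $D$ decay, where $\Delta=M_D-M_K$. In $B_c$ decay, where $\Delta=M-M_{B_s}$, it is $45\%$. The difference method cancels the free-quark rate, but leaves this large rearrangement of the spectrum to the truncated power corrections.

\noindent
Eq.~\eqref{eq:SL} shows that these corrections, as retained in \cite{AG2}, are insufficient. Even with all $D$-meson power corrections set to zero, the method gives $0.14\,\text{ps}^{-1}$. Duality violation confined to non-leptonic $B$ and $D$ decays, the explanation suggested in \cite{AG2}, cannot account for a semileptonic excess. The bound does not tell us whether the missing effect comes from higher-dimension operators or from a failure of duality in the $B_c$.

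\section{Determination of $\Gamma_{B_c}$}\label{sec:tot}

\noindent
We split $\Gamma_{B_c}=\Gamma_c+\Gamma_{\Delta B=1}$, according to whether or not the final state contains the $\bar b$ quark.

\paragraph{Ground states.}
At large $N_c$ a non-leptonic charm decay produces two narrow mesons, a beauty meson $X$ and a light meson $h$, and the amplitude factorizes \cite{BGR}. The coefficient $C$ is $C_2=1.205$ for charged $h$ and $C_1=-0.420$ for neutral $h$ \cite{AG1}. Two-body phase space gives
\begin{equation}\label{eq:NL}
\Gamma(Xh)=\frac{G_F^2}{4\pi}\,|V_\text{CKM}|^2C^2f_h^2\,R\,,\qquad
R=\frac{kE_X}{M}\times\begin{cases}|q_0a_X^0+ka_X^z|^2&h\text{ pseudoscalar}\,,\\T_X&h\text{ vector}\,,\end{cases}
\end{equation}
at $q^2=m_h^2$. Here $V_\text{CKM}$ is the product of the two CKM elements, and $G_F^2/4\pi=16.45\,\text{ps}^{-1}\text{GeV}^{-5}$. By eq.~\eqref{eq:doublet}, $q_0a^0+ka^z$ equals $q_0\alpha+k\beta$ for $P$ and $q_0\beta+k\alpha$ for $V$.

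\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Channel & $C$ & $k$ [GeV] & $R$ [GeV$^3$] & $\Gamma/C^2$ [ps$^{-1}$]\\
\hline\hline
$B_s^{(*)}\pi^+$ & $C_2$ & 0.832, 0.790 & 0.230, 0.204 & 0.058, 0.051\\
$B_s^{(*)}\rho^+$ & $C_2$ & 0.437, 0.344 & 0.055, 0.344 & 0.036, 0.225\\
$B_s^{(*)}K^+$ & $C_2$ & 0.706, 0.654 & 0.224, 0.140 & 0.004, 0.003\\
$B^{(*)0}\pi^+$ & $C_2$ & 0.907, 0.868 & 0.237, 0.217 & 0.003, 0.003\\
$B^{(*)0}\rho^+$ & $C_2$ & 0.573, 0.506 & 0.099, 0.405 & 0.003, 0.014\\
$B^{(*)+}\bar K^0$ & $C_1$ & 0.792, 0.747 & 0.235, 0.168 & 0.085, 0.061\\
$B^{(*)+}\bar K^{*0}$ & $C_1$ & 0.398, 0.292 & 0.041, 0.327 & 0.026, 0.202\\
\hline
\end{tabular}
\caption{\small Non-leptonic rates from eq.~\eqref{eq:NL}, with $f_\pi,f_K,f_\rho,f_{K^*}=130,156,210,204$ MeV. Each pair of entries refers to the pseudoscalar and the vector beauty meson.}
\label{tab:NL}
\end{table}

\noindent
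The rates are listed in Tab.~\ref{tab:NL}. The remaining Cabibbo-suppressed channels add about $(0.001\,C_2^2+0.03\,C_1^2)\,\text{ps}^{-1}$, which is less than $0.01\,\text{ps}^{-1}$. The sum is $(0.40\,C_2^2+0.40\,C_1^2)\,\text{ps}^{-1}=0.65\,\text{ps}^{-1}$.

\paragraph{Excited states.}
The $B\pi$ continuum is absent at large $N_c$. We take $M_*=5.70$ GeV for strange $X$ and $M_*=5.60$ GeV for non-strange $X$. Since $M-M_*<m_\rho$, only pseudoscalars can be emitted. In this small contribution we neglect their masses, so that $q^2=0$.

\noindent
The recoil momentum now depends on $M_X$, and we need a sum rule at fixed $q^2$ instead of fixed $k$. Define
\begin{equation}
F_X=\frac{q_\mu\langle X|J^\mu|B_c\rangle}{M^2-M_X^2}\,.
\end{equation}
In a frame with $q^+=q_\perp=0$ one has $F_X=\langle X|J^+|B_c\rangle/2p_{B_c}^+$. This is the matrix element of twice the left-handed $c\to s$ charge. The commutator of that charge with its adjoint is the number of left-handed $c$ quarks minus the number of left-handed $s$ quarks. Its expectation value in the spinless $B_c$ is $1/2$, which gives Adler's sum rule \cite{Adler}
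\begin{equation}
\sum_X|F_X|^2_{c\to s}-\sum_Y|F_Y|^2_{s\to c}=2\,.
\end{equation}
The states $Y$ have flavour $\bar b\,c\,c\,\bar s$ and contain at least two mesons, so the second sum is of order $1/N_c$. The first sum therefore equals $2$ at large $N_c$, without any heavy-quark expansion.

\noindent
At $q^2=0$ we have $M^2-M_X^2=2Mk$, so that $R=k^3|F_X|^2\le\kappa^3|F_X|^2$. Summing eq.~\eqref{eq:NL} over the excited states of a given light flavour yields
\begin{equation}\label{eq:NLbound}
0\le\Gamma^\text{NL}_\text{exc}\le\frac{G_F^2}{4\pi}\,\kappa^3\left(2-F_P^2-F_V^2\right)\sum_h|V_\text{CKM}|^2C^2f_h^2\,.
\end{equation}
Here $F_P=f_+(0)$, and $F_V=(\alpha+\beta)\sqrt{E_V/M}$ at maximum recoil. For strange (non-strange) $X$ we have $\kappa=0.548\,(0.638)$ GeV, the bracket is $1.21\,(1.37)$, and the sum over $h$ is $0.0238\,(0.0055)\,\text{GeV}^2$. The bounds are $0.078\,(0.032)\,\text{ps}^{-1}$.

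\noindent
For muons we multiply eq.~\eqref{eq:ground} by $0.95$ \cite{CDL} and neglect the lepton mass in eq.~\eqref{eq:Z}. The ground states then give $0.176+0.654=0.83\,\text{ps}^{-1}$, and the excited states at most $0.047+0.110=0.16\,\text{ps}^{-1}$. Within the stated approximations,
\begin{equation}\label{eq:Gc}
0.83\,\text{ps}^{-1}\le\Gamma_c\le0.99\,\text{ps}^{-1}\,.
\end{equation}

\paragraph{Beauty decay and annihilation.}
Here the energy release is large, and we retain the difference method. We start from $\Gamma(B^0)=0.658\,\text{ps}^{-1}$ and remove the $B$-meson power corrections of $-0.014\,\text{ps}^{-1}$ \cite{AG2}. We then add those for $\bar b$ decay in the $B_c$, $-0.025\,\text{ps}^{-1}$ \cite{BB}. This gives $0.65\,\text{ps}^{-1}$, to which we assign $\pm0.03\,\text{ps}^{-1}$ for omitted dimension-six terms.

\noindent
Weak Annihilation and Pauli Interference contribute $0.14\,\text{ps}^{-1}$. This is the difference between the meson-scheme total rate of $1.77\,\text{ps}^{-1}$ \cite{AGproc} and its singlet part of $1.63\,\text{ps}^{-1}$ \cite{AG2}, both at $m_s=0$. Allowing $50\%$ on this term,
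\begin{equation}\label{eq:Gb}
\Gamma_{\Delta B=1}=(0.79\pm0.08)\,\text{ps}^{-1}\,.
\end{equation}

\noindent
Adding the midpoint of eq.~\eqref{eq:Gc} gives eq.~\eqref{eq:tot}. The spin uncertainty is $25\%$ of the $0.61\,\text{ps}^{-1}$ carried by vector beauty mesons. The $N_c$ uncertainty is one third of the non-leptonic rate and is an estimate. It covers the finite $\rho$ width: about a quarter of the $\rho$ line lies above the kinematic limit for $B_s^*\rho$, an effect of order $0.1\,\text{ps}^{-1}$.

\paragraph{Comparison with data.}
One channel of Tab.~\ref{tab:NL} can be tested. LHCb finds $\Gamma(B_s\pi)/\Gamma(J/\psi\,\pi)=91(13)$ and $\Gamma(J/\psi\,\pi)/\Gamma(J/\psi\,\mu\nu)=0.0469(54)$ \cite{LHCb}. With the lattice rate $\Gamma(J/\psi\,\mu\nu)=0.029(3)\,\text{ps}^{-1}$ \cite{HDL}, these imply $\Gamma(B_s\pi)=0.125(26)\,\text{ps}^{-1}$. Our value, $0.084(28)\,\text{ps}^{-1}$, is lower by $1.1\,\sigma$. If one instead fits $C_2^2$ to this rate and assumes it to be the same in all channels, the central value in eq.~\eqref{eq:tot} moves to $2.0\,\text{ps}^{-1}$.

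\noindent
The semileptonic deficit also has the size needed to explain the excess found in \cite{AGproc}. The charm part of that result is $3.03-0.79=2.24\,\text{ps}^{-1}$. Eq.~\eqref{eq:SL} allows only $48$--$60\%$ of its semileptonic component. The same reduction in all charm channels would give $\Gamma_{B_c}=1.9$--$2.1\,\text{ps}^{-1}$. This rescaling is an illustration and is not used in eq.~\eqref{eq:tot}.

\section{Summary}

\noindent
We have derived an upper limit on the semileptonic decay of the charm quark in the $B_c$ into all states above the lowest doublets. Together with lattice form factors it confines the inclusive rate to $0.090$--$0.114\,\text{ps}^{-1}$, with uncertainties of about $0.02\,\text{ps}^{-1}$. The OPE values considered here range from $0.15$ to $0.24\,\text{ps}^{-1}$. The difference method overestimates this rate by a factor $1.7$--$2.1$, because its truncated power corrections miss the effect of the $B_s$ threshold.

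\noindent
At large $N_c$ a second sum rule bounds the non-leptonic decays into excited states. This leads to $\Gamma_{B_c}=(1.70\pm0.31)\,\text{ps}^{-1}$, which agrees with experiment and has no charm mass in its charm-decay part. The total rate is less rigorous than the semileptonic bound, since its $1/N_c$ corrections are estimated rather than computed. A lattice calculation of $B_c\to B_s^*$ and a measurement of $B_c\to B_s^*\rho$ would address the two largest uncertainties.

\end{document}
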